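\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[T1]{fontenc}

\def\M{\mathfrak M}
\def\P{\mathcal P}
\def\Aut{\mathrm{Aut}}
\def\tp{\mathrm{tp}}
\def\SU{\mathrm{SU}}
\def\acl{\mathrm{acl}}
\def\dcl{\mathrm{dcl}}
\def\supp{\mathrm{supp}}
\def\id{\mathrm{id}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newtheorem*{ques}{Question}
\def\pf{\par\noindent{\em Proof. }}

\title{Generalized amalgamation and reducts of random structures}
\author{Claude}
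\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a primitive finitely homogeneous simple structure of arity $n$ with $(n+1)$-complete amalgamation over some set of parameters is made of finite subsets of a reduct of a random structure. In the $2$-transitive case it is itself such a reduct. This corrects and extends a theorem of Palac\'in. Without primitivity, amalgamation up to an order depending on the rank gives an interpretation in a random structure. We show that binary structures always have this amalgamation. Hence every binary simple homogeneous structure has the finite submodel property and a decidable theory, which answers two questions of Koponen.
\end{abstract}

\maketitle

\section{Introduction}

A countable structure in a finite relational language is {\em finitely homogeneous} if its finite partial isomorphisms are restrictions of automorphisms. The most transparent ones are the {\em random} structures, such as the random graph, whose relations can be chosen on one finite subset after another without ever meeting an obstruction. They have simple theories, and one would like to know how much of the class of simple finitely homogeneous structures can be built from them.

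Baldwin, Freitag and Mutchnik \cite{BFM} proved that all structures in this class are one-based and of finite $\SU$-rank. The finer results mostly concern binary languages. There, Ahlman and Koponen \cite{AK} showed that the rank one geometries are reducts of random structures, and Koponen \cite{K2} showed that primitive structures are random. In \cite{K1} she interpreted certain binary structures of height one in random structures, and expressed the hope that this extends to every height. The following was left open in \cite{K3}.

\begin{ques}
Does every binary simple homogeneous structure have the finite submodel property? Is its theory decidable?
\end{ques}

In higher arity an amalgamation hypothesis is needed. The main theorem of Palac\'in \cite{Pal} states that a $2$-transitive supersimple finitely homogeneous structure of arity at most $n$ with $(n+1)$-complete amalgamation is random. As stated, this is too strong: the random graph up to complementation is a counterexample (Example \ref{ExCounter}). We determine exactly when the conclusion holds (Proposition \ref{PropRandom}), and show that what is true in general is that the structure is a {\em reduct} of a random one. In this form the hypotheses can be weakened considerably.

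Let $M$ be finitely homogeneous and simple, of arity at most $n$ and $\SU$-rank $r$. If $M$ is primitive and $(n+1)$-complete amalgamation holds over just one set of parameters, then $M$ is an orbit on the $r$-element subsets of a reduct of a random structure of arity at most $n$ (Theorem \ref{ThmPrim}). Here $n+1$ cannot be lowered. If $M$ is arbitrary and $(nr+1)$-complete amalgamation holds over all supersets of some set, then $M$ is interpretable in a random structure (Theorem \ref{ThmGen}). Finally, binary structures have complete amalgamation of every order (Theorem \ref{ThmBin}), so all of them are interpretable in random structures. This answers both questions affirmatively. We do not know whether $nr+1$ can be replaced by $n+1$ for imprimitive structures when $n\ge 3$.

The proof builds a model one finite set of indices at a time, as in Kruckman's probabilistic construction \cite{Kru}, and uses a form of Djordjevi\'c's coordinatization \cite{Dj}. Both authors obtain the finite submodel property from related hypotheses imposed in all orders. The difficulty here is that amalgamation concerns algebraically closed sets of imaginaries, which are infinite, while a random structure offers finitely many choices at each step. This is dealt with in Section 5. Section 3 draws the consequences of triviality, Section 4 treats binary structures, and Section 6 contains the main results and examples. For simplicity theory we refer to \cite{Wag}.

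\section{Preliminaries on amalgamation}

Throughout, $M$ is an infinite finitely homogeneous structure of arity at most $n$, where $n\ge2$, and its theory $T$ is simple. We work in a monster model $\M$ of $T^{\rm eq}$, so $\acl$ and $\dcl$ include imaginaries. Elements of the home sort are called {\em real}. A set is {\em closed} if it is algebraically closed, and $X\vee Y$ stands for $\acl(X\cup Y)$. Models are identified with their definable closures.

We use $\omega$-categoricity freely. In particular, the closure of a finite set meets each sort in a finite set, and the Independence Theorem holds over closed sets.

\begin{fact}\label{FactBFM}
The theory $T$ is supersimple of finite $\SU$-rank. It is one-based: $X\ind_{X\cap Y}Y$ for all closed $X,Y$. It is totally trivial: if $X\ind_W Y$ and $X\ind_W Z$, then $X\ind_W YZ$.
\end{fact}

The first two assertions are proved in \cite{BFM}. The third follows from one-basedness by results of Macpherson \cite{Mac} and de Piro and Kim \cite{PK}; see \cite[Section 2.3]{K1}. We let $r$ be the largest $\SU$-rank of a real element.

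A {\em complex} is a family of finite sets closed under subsets. We write $[k]=\{1,\dots,k\}$, and $\P^-(S)$ for the complex of proper subsets of a finite set $S$.

\begin{defn}
Let $K$ be a complex and $B$ a closed set. A {\em $K$-system over $B$} is a family $(X_s)_{s\in K}$ of copies over $B$ of closed subsets of $\M$, called {\em faces}, such that $X_\emptyset=B$, $X_s\cap X_t=X_{s\cap t}$, and all inclusions are elementary. It is {\em generated by its vertices} if each $X_s$ is the closure of $B$ and the {\em vertices} $X_i=X_{\{i\}}$ with $i\in s$.

A {\em realization} is an injection of $\bigcup_sX_s$ into $\M$ which fixes $B$ and is elementary on each face. A {\em cube} on a finite set $S$ is a $\P(S)$-system consisting of subsets of $\M$.
\end{defn}

\begin{defn}
The theory has {\em $k$-complete amalgamation over $A$} if, for all $j\le k$, every $\P^-([j])$-system over $\acl(A)$ generated by its vertices has a realization.
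\end{defn}

By Lemma \ref{LemDist} below, injectivity amounts to independence of the vertices. So this is the notion used in \cite{Pal}, where it is required over every set. The Independence Theorem gives $3$-complete amalgamation over every set.

\begin{defn}
A finitely homogeneous structure is {\em random} if, for every $k\ge2$, each compatible family of complete types $p_s((x_i)_{i\in s})$ of distinct elements, $s\in\P^-([k])$, is realized by $k$ distinct elements.
\end{defn}

This is the form in which randomness is used in \cite{Pal}, and it is called disjoint amalgamation of all orders in \cite{Kru}. By filling in one set at a time, the same property follows for any complex in place of $\P^-([k])$.

\section{Triviality}

\begin{lemma}\label{LemDist}
For closed sets, $X\cap(Y\vee Z)=(X\cap Y)\vee(X\cap Z)$.
\end{lemma}
\pf Let $W$ be the right-hand side. One-basedness gives $X\ind_WY$ and $X\ind_WZ$. Hence $X\ind_WYZ$, and so $X\cap(Y\vee Z)\subseteq W$. \qed

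Thus closed supersets of $B$ are independent over $B$ exactly when they pairwise meet in $B$. Also, a realized $K$-system with $K\subseteq\P(S)$ {\em generates} a cube on $S$, whose face at $s$ is the join of the $X_t$ with $t\in K$ and $t\subseteq s$.

\begin{lemma}\label{LemReal}
Let $X$ be a $K$-system over $B$, where all members of $K$ have size at most $m$. Then $X$ has a realization in each of the following cases:
\begin{enumerate}
\item[(a)] $X$ is generated by its vertices and $T$ has $(m+1)$-complete amalgamation over $B$;
\item[(b)] $T$ has $(m+1)$-complete amalgamation over every superset of $B$.
\end{enumerate}
\end{lemma}
\pf Suppose first that $K=\P^-([k])$ with $k\le m+1$. In case (a) there is nothing to prove. In case (b) we use induction on $k$, for all closed bases containing $B$ at once.

List the members of $K$ of size at least two in order of size. Let $X^l_t$ be the closure in $X_t$ of those $X_u$, $u\subseteq t$, for which $|u|\le1$ or $u$ is among the first $l$ sets listed. Each $X^l$ is a system by Lemma \ref{LemDist}, and $X^0$ is realized by hypothesis.

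Assume that $X^{l-1}$ is realized, and let $W$ be the closure of its image. Let $s$ be the $l$-th set and $I=[k]\setminus s$. Only faces indexed by supersets of $s$ grow at step $l$. Define a $\P^-(I\cup\{*\})$-system over $X^{l-1}_s$ by
$$Z_I=W,\qquad Z_u=X^{l-1}_{s\cup u},\qquad Z_{u\cup\{*\}}=X^l_{s\cup u}\qquad(u\subsetneq I).$$
Since $|I|+1<k$, it has a realization, and this restricts to a realization of $X^l$.

For general $K$, by compactness we may assume that $S=\bigcup K$ is finite. We add the members of $K$ one at a time in order of size. Suppose that the part indexed by $K'$ is realized and generates the cube $\tilde X$ on $S$, and let $s$ be the next set. Put
$$Z_t=X_t\quad(t\subseteq s),\qquad Z_{t\cup\{*\}}=\tilde X_{t\cup(S\setminus s)}\quad(t\subsetneq s).$$
This is a $\P^-(s\cup\{*\})$-system, generated by its vertices in case (a), so it has a realization. No member of $K'$ contains $s$, so we obtain a realization of the part indexed by $K'\cup\{s\}$. \qed

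The closure of a finite tuple has finite rank. Its closed subsets form a distributive lattice of finite length, hence a finite one, and each of them is the closure of one imaginary. Such a set $p$ is {\em irreducible} if it has a largest proper closed subset $p^-$, and an {\em atom} if moreover $p^-=\acl(\emptyset)$.

If $q$ has finite rank, $X$ is closed and $q\not\subseteq X$, then a minimal closed $p\subseteq q$ not contained in $X$ is irreducible, with $p^-=p\cap X$. By Lemma \ref{LemDist}, an irreducible set contained in $X\vee Y$ is contained in $X$ or in $Y$. In particular it lies in $\acl(b)$ for a single real $b$. So there are finitely many irreducible sets up to conjugacy.

Atoms have rank one by one-basedness, and distinct atoms are independent. We code each atom by the class of a generator modulo interalgebraicity. This makes the set $\Omega$ of atoms an $\emptyset$-definable set of imaginaries, which we equip with all its $\emptyset$-definable relations.

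Recall that $M$ is {\em primitive} if it has no non-trivial $\emptyset$-definable equivalence relation. The next argument is essentially Koponen's \cite[Section 3]{K1}.

\begin{lemma}\label{LemPrim}
If $M$ is primitive, then sending $b$ to the set of atoms in $\acl(b)$ is a bijection from $M$ onto an orbit of $r$-element subsets of $\Omega$. If $M$ is $2$-transitive, then $r=1$ and this identifies $M$ with $\Omega$.
\end{lemma}
\pf The sets in question are finite and non-empty, and they are disjoint for independent elements. By primitivity the map is injective. So $b$ is interdefinable with its set of atoms, which therefore has $r$ elements. If $r>1$, then $b$ has a conjugate $b'\ne b$ over one of its atoms. Thus there are both dependent and independent pairs of distinct elements, and $M$ is not $2$-transitive. \qed

\section{Binary structures}

In this section $n=2$. We obtain higher amalgamation from a uniqueness property, following a pattern familiar from stable theories \cite{Hru}.

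\begin{lemma}\label{LemBin}
Let $Y\subseteq Z$ be closed and let $N$ be a model with $Z\ind_YN$. If $\sigma$ is an elementary permutation of $Y\vee N$ fixing $Y\cup N$ pointwise, then $\sigma\cup\id_Z$ is elementary.
\end{lemma}
\pf We may enlarge $Z$ to a model. Let $w$ enumerate its real elements, and let $w'$ realize $\sigma(\tp(w/Y\vee N))$ with $w'\ind_{YN}w$. It suffices to show that $w'\equiv_{Y\vee N}w$.

We have $w'\equiv_{YN}w$ and $w'\ind_YNw$. Choose $u\equiv_{Y\vee N}w$ with $u\ind_YNw$. By the Independence Theorem over $Y$, we may also arrange that $uw'\equiv_Yuw$. As the language is binary, $uwN\equiv uw'N$. An automorphism witnessing this fixes $N$ and $Y\subseteq\dcl(u)$, so it preserves $Y\vee N$ setwise. Applying it to $u\equiv_{Y\vee N}w$ gives $u\equiv_{Y\vee N}w'$. \qed

\begin{lemma}\label{LemUnique}
Let $k\ge3$ and assume $k$-complete amalgamation over every set. Let $X$ and $X'$ be cubes on $[k]$ generated by their vertices, and let $f_t\colon X_t\to X'_t$, for $t\subsetneq[k]$, be compatible elementary bijections. Then $\bigcup_tf_t$ is elementary.
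\end{lemma}
\pf We first make the vertices models, one at a time. Choose a model $N\supseteq X_i$ with $N\ind_{X_i}X_{[k]}$, and replace $X_t$ by $X_t\vee N$ whenever $i\in t$. Glue the faces $X_t\vee N$, for $i\in t\subsetneq[k]$, to $X'_{[k]}$ along the maps $f_t$. This is a $k$-amalgamation problem over $X'_i$. A realization extends $X'$ and the maps $f_t$ correspondingly.

Any two vertices lie in a proper face, so $\bigcup_if_{\{i\}}$ is now elementary by binarity. Hence we may assume that $X'=X$ and that each $f_t$ fixes the vertices in its domain. Write $F_i=X_{[k]\setminus\{i\}}$ and $g_i=f_{[k]\setminus\{i\}}$.

Suppose that $i\in t\subsetneq[k]$, and that $\rho$ is an automorphism which fixes all vertices and extends $f_{t\setminus\{i\}}$. Lemma \ref{LemBin}, applied to $\rho^{-1}f_t$ with $Y=X_{t\setminus\{i\}}$, $Z=F_i$ and $N=X_i$, shows that $f_t\cup\rho|_{F_i}$ is elementary. By induction on $|t|$, every $f_t$ therefore extends to an automorphism fixing all vertices. Now take $t=[k]\setminus\{j\}$ with $j\neq i$, and $\rho$ extending $g_i$. We see that $g_i\cup g_j$ is elementary. Extend it to an elementary permutation $\tau_{ij}=\tau_{ji}$ of $X_{[k]}$.

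Let $w_i$ enumerate the real elements of a model containing $F_i$, with $w_i\ind_{F_i}X_{[k]}w_1\dots w_{i-1}$. The maps $\tau_{ij}$, $j\ne i$, agree on $F_i\cup X_i$. So by Lemma \ref{LemBin} the type $\tau_{ij}(\tp(w_i/X_{[k]}))$ does not depend on $j$. Repeated use of the Independence Theorem over $X_{[k]}$ yields $w'_1,\dots,w'_k$ such that each pair $w_i'w_j'$ realizes $\tau_{ij}(\tp(w_iw_j/X_{[k]}))$. By binarity the map $w_1\dots w_k\mapsto w'_1\dots w'_k$ is elementary. It induces $g_i$ on $F_i\subseteq\dcl(w_i)$, so $\bigcup_ig_i$ is elementary. \qed

\begin{theorem}\label{ThmBin}
A binary finitely homogeneous simple structure has $k$-complete amalgamation over every set, for every $k$.
\end{theorem}
\pf Assume this for some $k\ge3$, and let $X$ be a $\P^-([k+1])$-system generated by its vertices. By $k$-amalgamation over the last vertex, we can realize all faces except $X_{[k]}$. Let $X'$ be the cube on $[k]$ generated by the images of $X_1,\dots,X_k$. By Lemma \ref{LemUnique}, the realization is elementary on $\bigcup_{t\subsetneq[k]}X_t$, so this part of it extends to an elementary bijection $X_{[k]}\to X'_{[k]}$. The resulting map is injective, because by Lemma \ref{LemDist} the set $X'_{[k]}$ meets the image of $X_{t\cup\{k+1\}}$ in $X'_t$. \qed

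\section{Random systems}

We return to arbitrary $n$. Fix a closed set $A$ and a number $m$ in one of two situations, which we treat together:
\begin{enumerate}
\item[(I)] $m=n$, and $T$ has $(m+1)$-complete amalgamation over $A$;
\item[(II)] $m=nr$, and $T$ has $(m+1)$-complete amalgamation over every superset of $A$.
\end{enumerate}
All systems to be realized in situation (I) will be generated by their vertices, so Lemma \ref{LemReal} is available in both.

For a cube $Y$ on $S$, put $Y_{<s}=\bigvee_{t\subsetneq s}Y_t$. The {\em support} of an element or subset of $Y_S$ is the least $s$ such that $Y_s$ contains it. Fix $\ell$ such that every element of $\Omega$ is definable over a real $\ell$-tuple.

\begin{defn}
A cube $Y$ on $S$ is {\em admissible} if $Y_\emptyset=Y_S\cap A=\acl(\emptyset)$ and the following holds for each non-empty $s\subseteq S$.
\begin{enumerate}
\item[(I)] If $|s|\geq 2$, then $Y_s=Y_{<s}$. If $|s|=1$, then $Y_s=\acl(w)$ for a real $\ell$-tuple $w$ over which some element of $\Omega$ is definable.
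\item[(II)] Either $Y_s=Y_{<s}$, or $Y_s=Y_{<s}\vee p$ for an irreducible $p$ such that $\supp(p^-)$ is $s$ with one element removed.
\end{enumerate}
\end{defn}

For each $S$ the admissible cubes fall into finitely many conjugacy classes. There is a finite set $\Sigma_0$ of sorts, including the home sort, such that all their faces are generated by elements of these sorts.

\begin{lemma}\label{LemSupp}
In situation {\rm(II)}, if $Y$ is admissible and $q\subseteq Y_S$ is closed, then $|\supp(q)|\le\SU(q)$. In particular, real elements have supports of size at most $r$.
\end{lemma}
\pf We use induction on $\SU(q)$, the case $q=\acl(\emptyset)$ being clear. Let $q'$ be a maximal proper closed subset of $q$, and write $q=q'\vee p$ with $p$ irreducible and $p^-\subseteq q'$. Put $s=\supp(p)$. By irreducibility $p\not\subseteq Y_{<s}$. So $Y_s=Y_{<s}\vee p_0$ with $p_0$ as in the definition, and $p\subseteq p_0$. Since $p_0^-\subseteq Y_{<s}$, we get $p=p_0$. Hence $\supp(q)$ has at most one element outside $\supp(q')$. \qed

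Let $Y$ be admissible. By Lemma \ref{LemDist} the sets $A\vee Y_t$ form a cube over $A$, and $Y_t$ consists of the elements of $A\vee Y_t$ which are independent from $A$. The same holds for any closed subset of $A$ in place of $A$. The {\em boundary} $\partial Y$ is the system $(A\vee Y_t)_{t\subsetneq S}$. Isomorphisms of boundaries are required to fix $A$ pointwise and to be elementary on each face.

A {\em window} is a pair $\omega=(\Sigma,C)$, where $\Sigma\supseteq\Sigma_0$ is a finite set of sorts and $C\subseteq A$ is finite. Windows are directed by inclusion. The {\em trace} $Y_t^\omega$ is the finite set of elements of $\acl(CY_t)$ whose sort is in $\Sigma$. We have $Y^\omega_t\cap Y^\omega_u=Y^\omega_{t\cap u}$, and the union of the $Y^\omega_t$ over all windows is $A\vee Y_t$.

An {\em $\omega$-isomorphism} $Y\to Z$ is a bijection $Y^\omega_S\to Z^\omega_S$ which is elementary over $C$ and maps each $Y_t^\omega$ onto $Z_t^\omega$. By the description of $Y_t$ above, any automorphism over $C$ extending it maps $Y_t$ onto $Z_t$. Hence it restricts to an $\omega'$-isomorphism for each smaller window $\omega'$. An {\em $\omega$-isomorphism} $\partial Y\to\partial Z$ is a compatible family of $\omega$-isomorphisms between the proper faces.

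The next lemma is the key point. It says that the ways of filling in a boundary, seen through a window, depend only on a bounded part of that boundary.

\begin{lemma}\label{LemWindow}
For each $1\le j\le m$ and each window $\omega$ there is a window $\omega^+\supseteq\omega$ with the following property. Let $Y,Z$ be admissible cubes on $[j]$, and let $f\colon\partial Y\to\partial Z$ be an $\omega^+$-isomorphism. Then there are an admissible cube $Z'$, an isomorphism $h\colon\partial Z\to\partial Z'$, and an $\omega$-isomorphism $Y\to Z'$ which agrees with $hf$ on the $\omega$-trace of $\partial Y$.
\end{lemma}
\pf Let $\omega=(\Sigma,C)$. Consider triples $(Y,Z,f)$ with $Y,Z$ admissible and $f\colon\partial Y\to\partial Z$ an $\omega$-isomorphism. Call such a triple {\em liftable} if $f$ extends to an isomorphism of boundaries. Call $(Y,Z,f)$ and $(Y_1,Z_1,f_1)$ {\em similar} if there are $\omega$-isomorphisms $\alpha\colon Y\to Y_1$ and $\beta\colon Z_1\to Z$ with $f=\beta f_1\alpha$. There are finitely many similarity classes.

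First we show that the conclusion holds for $(Y,Z,f)$ whenever it is similar to a liftable triple $(Y_1,Z_1,f_1)$. Let $F\colon\partial Y_1\to\partial Z_1$ extend $f_1$. Extend $\beta$ to an automorphism $\gamma$ over $C$, and put $B=\gamma^{-1}(A)$ and $D=A\vee B$. Since $\gamma(Z_1)=Z$, the cube $Z_1$ is independent from $B$ as well as from $A$, hence from $D$.

Form the $\P^-([j]\cup\{*\})$-system over $A$ whose face at $[j]$ is $A\vee(Y_1)_{[j]}$ and whose face at $t\cup\{*\}$ is $D\vee(Z_1)_t$, for $t\subsetneq[j]$, glued along $F$. By Lemma \ref{LemReal} it has a realization, which we may take to fix $D$. Let $\iota$ be its restriction to the face at $[j]$, and $\kappa$ its restriction to the other faces. Thus $\iota=\kappa F$ on $\partial Y_1$.

The cube $U=\iota(Y_1)$ is independent from $A$, and by injectivity $U_{[j]}\cap D\subseteq A$. So $U$ is independent from $B$, and $Z'=\gamma(U)$ is admissible. Moreover, $\kappa$ fixes $B$ and maps $B\vee(Z_1)_t$ onto $B\vee U_t$. Therefore $h=\gamma\kappa\gamma^{-1}$ is an isomorphism $\partial Z\to\partial Z'$. Finally, $\gamma\iota\alpha$ is an $\omega$-isomorphism $Y\to Z'$, and on the trace of $\partial Y$ it equals $\gamma\kappa f_1\alpha=hf$.

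Now let $\tau$ be a similarity class without liftable members. We claim that there is a window $\omega_\tau\supseteq\omega$ such that the map of no triple in $\tau$ extends to an $\omega_\tau$-isomorphism.

Fix $(Y,Z,f)\in\tau$ and enumerations $y,z$ of $Y^\omega_{[j]}$ and $Z^\omega_{[j]}$. Any $y'\equiv_Cy$ and $z'\equiv_Cz$ determine cubes $Y',Z'$ and a map $f'$. The triples in $\tau$ are precisely those obtained in this way with $Y'$ and $Z'$ independent from $A$. For $\omega'=(\Sigma',C')\supseteq\omega$, consider the condition that $Y'$ and $Z'$ are each independent from $C'$ and that $f'$ extends to an $\omega'$-isomorphism of boundaries. It is invariant over $C'$, hence given by a formula in $y',z'$, and it becomes stronger as $\omega'$ grows.

If the claim fails, then by compactness one triple in $\tau$ satisfies all these conditions. Its extensions to the various windows form an inverse system of non-empty finite sets. An element of the limit is an isomorphism of boundaries, so the triple is liftable, a contradiction.

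Any $\omega^+$ containing $\omega$ and all the $\omega_\tau$ is as required. \qed

Choose a window $\omega_m$. For $j=m,\dots,1$, let $\omega_{j-1}=\omega_j^+$ be given by the lemma for cubes on $[j]$. Thus $\omega_0\supseteq\omega_1\supseteq\dots\supseteq\omega_m$.

Let $1\le j\le m$, and let $\mathcal B$ be a $\P^-([j])$-system over $A$ each of whose faces comes from an admissible cube. A {\em filling} of $\mathcal B$ is an admissible cube $Y$ with an isomorphism $\mathcal B\to\partial Y$. Fillings exist: this is clear for $j=1$, and for $j\ge2$ we realize $\mathcal B$ and take the cube it generates.

Two fillings are {\em equivalent} if some $\omega_j$-isomorphism between them induces the identity on the trace of $\mathcal B$. Traces have bounded size and there are finitely many types of each length over a finite set. So the number of equivalence classes is bounded by some $d$ which does not depend on $\mathcal B$. For each $\mathcal B$ fix a list of $d$ fillings meeting every class.

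In situation (I), for $j=1$, we let each entry of the list also carry a {\em distinguished point} of $\Omega$, definable over the real elements of its vertex. After enlarging $d$, we may assume that each representative occurs with each of its finitely many possible points.

A {\em seeded set} is a set $S$ together with a linear order $<_s$ on $s$ and a number $i_s\in[d]$, for each non-empty $s\subseteq S$ with $|s|\le m$. We view it as a structure with $j$-ary relations $R_{j,i}$, for $j\le m$ and $i\le d$, where $R_{j,i}$ holds of the $<_s$-increasing enumeration of $s$ when $i_s=i$. The Fra\"iss\'e limit $R$ of the finite seeded sets is clearly a random structure of arity $m$.

To each seeded set $S$ we attach a system $X(S)$ over $A$, indexed by the subsets of size at most $m$, by recursion on size. Suppose that the faces indexed by the proper subsets of $s$ are defined. Use $<_s$ to transport the seeds of these subsets to $[|s|]$, where they determine a system $\mathcal B$. Take the $i_s$-th filling $Y$ on the list for $\mathcal B$, and let $X_s$ be a copy of $A\vee Y_{[|s|]}$ attached along $\mathcal B$. Name its new elements $(s,\lambda)$, where $\lambda$ is the corresponding element of the filling. Since $<_s$ makes $s$ rigid, every isomorphism of seeded sets induces an isomorphism of the attached systems.

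Fix a realization of $X(R)$, by Lemma \ref{LemReal}. For $|s|\le m$ let $Y_s$ be the part of $X_s$ independent from $A$. For larger finite $s\subseteq R$ let $Y_s$ be the join of the $Y_t$ with $t\subseteq s$ and $|t|\le m$. Then $(Y_s)_{s\subseteq S}$ is an admissible cube for every finite $S\subseteq R$.

\begin{prop}\label{PropExt}
Let $S\subseteq R$ be finite, and let $Y^*$ be an admissible cube on a disjoint union $S\cup S'$ with $Y_s^*=Y_s$ for $s\subseteq S$. Then $S'$ can be identified with a subset of $R\setminus S$ so that the following holds. There is a map $g$, fixing the real elements of $Y_s$ for $s\subseteq S$ with $|s|\le m$, which sends the real elements of $Y^*_t$ elementarily onto those of $Y_t$ whenever $|t|\le m$.

In situation {\rm(I)}, if for each $z\in S'$ a point of $\Omega$ definable over the real elements of $Y_z^*$ is given, we can ensure that $g$ carries it to the distinguished point at $z$.
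\end{prop}
\pf We extend the seeds from $S$ to $S\cup S'$ in order of size. At the same time we construct, for $|t|\le m$, an $\omega_{|t|}$-isomorphism $g_t$ from $Y^*$ restricted to $t$ onto the cube attached to $t$. We require that $g_t$ agrees with $g_u$ on the $\omega_{|t|}$-trace of $Y^*_u$ for $u\subseteq t$. For $t\subseteq S$ take the identity.

Let $t\not\subseteq S$ have size $j$, and choose $<_t$ arbitrarily. The maps $g_u$ with $u\subsetneq t$, restricted to the window $\omega_{j-1}$, are compatible. They form an $\omega_{j-1}$-isomorphism from the boundary of $Y^*$ at $t$ to the system $\mathcal B$ already attached to the proper subsets of $t$. As $\mathcal B$ is the boundary of some admissible cube, Lemma \ref{LemWindow} gives a filling of $\mathcal B$ and an $\omega_j$-isomorphism onto it which agrees with the $g_u$. We may replace this filling by an equivalent one on the list, and we let $i_t$ be its index. In situation (I) with $j=1$, we take the entry whose distinguished point is the image of the given one.

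Finally, embed the seeded set $S\cup S'$ into $R$ over $S$. Every window includes the home sort, so the $g_t$ combine to give $g$. \qed

\section{Finitely homogeneous structures}

We can now prove the main results. For $n=2$, the first assertion below is due to Ahlman and Koponen \cite{AK}.

\begin{theorem}\label{ThmPrim}
Let $M$ be a finitely homogeneous simple structure of arity at most $n$ and $\SU$-rank $r$, with $(n+1)$-complete amalgamation over some set. Then its structure of atoms $\Omega$ is a reduct of a random structure of arity at most $n$. Consequently:
\begin{enumerate}
\item if $M$ is primitive, then it is an orbit of $\Aut(\Omega)$ on the $r$-element subsets of $\Omega$, with the induced structure;
\item if $M$ is $2$-transitive, then it is a reduct of a random structure of arity at most $n$.
\end{enumerate}
\end{theorem}
\pf We are in situation (I). Let $p_z$ be the distinguished point at $z\in R$. These points are distinct, as the vertices are independent.

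An isomorphism between finite subsets of $R$ induces a bijection between the real elements of the corresponding vertices. It is elementary on any $n$ vertices, hence elementary by quantifier elimination, and it respects the distinguished points. So every relation of $\Omega$ pulls back along $z\mapsto p_z$ to an $\Aut(R)$-invariant, hence $\emptyset$-definable, relation on $R$.

By $\omega$-categoricity, it remains to see that $\{p_z:z\in R\}$ is an elementary substructure of $\Omega(\M)$. Let $S\subseteq R$ be finite, put $\bar p=(p_z)_{z\in S}$, and let $p$ be an atom not in $\bar p$. Then $p\ind\bar p$, so there is a real $\ell$-tuple $w$ with $p\in\dcl(w)$ and $w\ind\bar p$. After moving $wp$ over $\bar p$, we may assume that $w\ind AY_S$. Setting $Y^*_{s\cup\{*\}}=Y_s\vee\acl(w)$ defines an admissible extension of the cube on $S$.

Apply Proposition \ref{PropExt} with the point $p$. By quantifier elimination the map $g$ is elementary on the real elements of all the vertices together. So we obtain $z\in R$ with $p_z\equiv_{\bar p}p$, and the Tarski--Vaught test applies. Assertions (1) and (2) follow from Lemma \ref{LemPrim}. \qed

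\begin{theorem}\label{ThmGen}
Let $M$ be a finitely homogeneous simple structure of arity at most $n$ and $\SU$-rank $r$, with $(nr+1)$-complete amalgamation over every superset of some set. Then $M$ is interpretable without parameters in a random structure of arity at most $nr$.
\end{theorem}
\pf We are in situation (II). Let $N$ be the set of real elements lying in some $Y_s$. By Lemma \ref{LemSupp} each of them has support $s$ of size at most $r$. It is thus named by a pair $(s,\lambda)$, where $\lambda$ ranges over a finite set depending only on the isomorphism type of the seeded set $s$. This includes the finitely many elements with empty support.

Any $n$ elements of $N$ lie in a face indexed by at most $nr=m$ points, so the relations between them are determined by their labels and the seeds on their supports. Hence $N$ is interpretable in $R$. It remains to show that $N$ is an elementary substructure of the home sort, for then $N\cong M$.

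Let $\bar c$ be a finite tuple from $N$, say in $Y_S$, and let $b$ be real. After moving $b$ over $\bar c$, we may assume that $b\ind_{\bar c}A$. Then $\acl(b)\cap A=\acl(\emptyset)$.

Suppose that $b\notin Y_S$. Choose an irreducible $p\subseteq\acl(b)$ with $p\cap Y_S=p^-$, and let $u=\supp(p^-)$. For a new index $*$ and $s\subseteq S$, put
$$Y^*_{s\cup\{*\}}=Y_s\vee p\ \text{ if }u\subseteq s,\qquad Y^*_{s\cup\{*\}}=Y_s\ \text{ otherwise}.$$
By Lemma \ref{LemDist} this defines a cube extending the one on $S$, and it is admissible. Repeating this step at most $r$ times, we reach an admissible extension $Y^*$ containing $b$.

Let $g$ be given by Proposition \ref{PropExt}. By Lemma \ref{LemSupp}, any $n$ real elements of $Y^*$ lie in a face indexed by at most $m$ points. So $g$ is defined on all real elements of $Y^*$ and is elementary. Thus $g(b)\in N$ and $g(b)\equiv_{\bar c}b$, as required. \qed

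Combining this with Theorem \ref{ThmBin} removes every amalgamation hypothesis in the binary case.

\begin{cor}\label{CorBin}
Every binary finitely homogeneous simple structure is interpretable without parameters in a random structure.
\end{cor}

Recall that $M$ has the {\em finite submodel property} if every sentence true in $M$ is true in some finite substructure.

\begin{cor}
Suppose that $M$ is as in Theorem \ref{ThmPrim} and primitive, or is as in Theorem \ref{ThmGen}, or is binary and simple. Then $M$ has the finite submodel property, a decidable theory, and a finitely homogeneous Ramsey expansion.
\end{cor}
\pf In each case the elements of $M$ are labelled subsets of $R$ of size at most $r$, with finitely many labels, and the relations depend only on labels and seeds. So each sentence $\varphi$ translates effectively into a sentence $\varphi^*$ about seeded sets. Moreover, a subset $S$ of $R$ satisfies $\varphi^*$ exactly when the elements supported in $S$ form a model of $\varphi$.

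The theory of $R$ is axiomatized by the universal axioms for seeded sets and the extension axioms, so it is decidable. By the usual probabilistic argument \cite{Kru}, each of its sentences holds in a finite substructure of $R$. This gives the first two assertions.

Add a generic linear order $<$ to $R$. The seeds then amount to finite colourings of the subsets of size at most $m$. So $G=\Aut(R,<)$ is extremely amenable, by the Ne\v set\v ril--R\"odl theorem \cite{NR} and \cite{KPT}. The $G$-orbit of a tuple from $M$ is determined by the orbits of its subtuples of length at most $m$. Naming these finitely many orbits gives a finitely homogeneous expansion of $M$ whose automorphism group is the closure of the image of $G$. This group is extremely amenable, so the expansion is Ramsey by \cite{KPT}. \qed

Next we determine when the word ``reduct'' can be dropped from Theorem \ref{ThmPrim}(2). The sufficiency of the condition is in essence the final step of the argument in \cite{Pal}.

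\begin{prop}\label{PropRandom}
A $2$-transitive finitely homogeneous simple structure of arity at most $n$ is random if and only if it has $(n+1)$-complete amalgamation over $\emptyset$ and $\acl(B)=\dcl(B)$ for all real sets $B$ with $|B|<n$.
\end{prop}
\pf By Lemma \ref{LemPrim}, distinct real elements are independent and every closed set is the closure of its real part.

Assume the condition, and let $(p_s)_{s\subsetneq[k]}$ be compatible types of distinct elements. For $|s|\le n$ let $X_s$ be the closure of a realization of $p_s$. If $t\subsetneq s$, then $X_t$ is the definable closure of its real part, so it embeds canonically in $X_s$. We obtain a system generated by its vertices, which is realized by Lemma \ref{LemReal}(a). By quantifier elimination the realization satisfies every $p_s$.

Conversely, assume randomness. Let $B$ be finite and real, and suppose that $e\in\acl(B)\setminus\dcl(B)$. Write $e=F(c)$, with $F$ definable over $B$ and $c$ a tuple of distinct real elements outside $B$. Choose $B$-conjugates $c',c''$ of $c$, disjoint from $c$, with $F(c')=e\ne F(c'')$. Randomness gives $x,y,z$ with $xy\equiv_Byz\equiv_Bcc'$ and $xz\equiv_Bcc''$, which is absurd.

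Hence $\acl=\dcl$ on real sets. Every system is therefore determined by its real part, which is realized by randomness and compactness. \qed

The condition on closures does not follow from the other hypotheses.

\begin{expl}\label{ExCounter}
On the random graph, let $Q(x,y,z)$ say that $x,y,z$ are distinct and that $xy$ and $xz$ are both edges or both non-edges. The reduct $M$ to $Q$ is one of those classified by Thomas \cite{Tho}. A $Q$-isomorphism between finite sets either preserves or complements the edges. Since the random graph is isomorphic to its complement, $M$ is homogeneous and $2$-transitive.

The edges and the non-edges are the two classes of an $\emptyset$-definable equivalence relation on pairs. Their codes lie in $\acl(\emptyset)$, and naming them recovers the random graph. So $M$ is supersimple and has complete amalgamation of every order over every set.

However, $Q(x,y,z)\wedge Q(x,z,u)\wedge\neg Q(x,y,u)$ extends to a forbidden structure on four points all of whose proper substructures are permitted. Thus $M$ is not random, contrary to the main theorem of \cite{Pal}. The proof given there identifies the canonical base of a tuple with the definable closure of the canonical bases of its entries. Triviality only gives this up to algebraic closure.
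\end{expl}

\begin{expl}
The homogeneous two-graph consists of the triples spanning an odd number of edges in the random graph. Once a point is named, it becomes the random graph on the remaining points. So Theorem \ref{ThmPrim} applies to it, and $\acl=\dcl$ on non-empty real sets. By $2$-transitivity the same holds for the empty set. It is not random, so by Proposition \ref{PropRandom} it fails $4$-complete amalgamation over $\emptyset$. Hence our hypothesis is strictly weaker than that of \cite{Pal}, even for $2$-transitive structures.
\end{expl}

\begin{expl}
For $n\ge3$, let $H$ be the generic $n$-hypergraph without cliques of size $n+1$. It is $2$-transitive and simple, and it has weak elimination of imaginaries \cite{Con}. It has $n$-complete amalgamation over every set. Indeed, amalgamate $k\le n$ vertices without adding edges. A new clique would meet every vertex outside the base, and then so would one of its edges.

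Suppose that $H$ is a reduct of a random structure $H^*$. By the Ne\v set\v ril--R\"odl theorem \cite{NR} for ordered clique-free hypergraphs, some edge $(a_1,\dots,a_n)$ has all its increasing $(n-1)$-subtuples of the same type in $H^*$. Assign the $H^*$-type of this edge to every increasing $n$-subtuple of $(x_1,\dots,x_{n+1})$. These types are compatible, so randomness produces a clique of size $n+1$, a contradiction. Therefore $n+1$ cannot be replaced by $n$ in Theorem \ref{ThmPrim}.
\end{expl}

\begin{thebibliography}{99}
\bibitem{AK} O. Ahlman and V. Koponen, {\em On sets with rank one in simple homogeneous structures}, arXiv:1403.3079.
\bibitem{BFM} J. Baldwin, J. Freitag and S. Mutchnik, {\em Simple homogeneous structures and indiscernible sequence invariants}, arXiv:2405.08211.
\bibitem{Con} G. Conant, {\em An axiomatic approach to free amalgamation}, arXiv:1505.00762.
\bibitem{PK} T. de Piro and B. Kim, {\em The geometry of $1$-based minimal types}, Trans. Amer. Math. Soc. 355 (2003).
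\bibitem{Dj} M. Djordjevi\'c, {\em Finite satisfiability and $\aleph_0$-categorical structures with trivial dependence}, J. Symb. Log. 71 (2006).
\bibitem{Hru} E. Hrushovski, {\em Groupoids, imaginaries and internal covers}, Turkish J. Math. 36 (2012).
\bibitem{KPT} A. Kechris, V. Pestov and S. Todorcevic, {\em Fra\"iss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. 15 (2005).
\bibitem{K1} V. Koponen, {\em Homogeneous $1$-based structures and interpretability in random structures}, arXiv:1403.3757.
\bibitem{K2} V. Koponen, {\em Binary primitive homogeneous simple structures}, arXiv:1507.07360.
\bibitem{K3} V. Koponen, {\em Binary simple homogeneous structures}, arXiv:1609.02433.
\bibitem{Kru} A. Kruckman, {\em Disjoint $n$-amalgamation and pseudofinite countably categorical theories}, arXiv:1510.03539.
\bibitem{Mac} D. Macpherson, {\em Interpreting groups in $\omega$-categorical structures}, J. Symb. Log. 56 (1991).
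\bibitem{NR} J. Ne\v set\v ril and V. R\"odl, {\em Partitions of finite relational and set systems}, J. Combin. Theory Ser. A 22 (1977).
\bibitem{Pal} D. Palac\'in, {\em Generalized amalgamation and homogeneity}, arXiv:1603.09694. Our comments refer to the arXiv text.
\bibitem{Tho} S. Thomas, {\em Reducts of the random graph}, J. Symb. Log. 56 (1991).
\bibitem{Wag} F. O. Wagner, {\em Simple theories}, Kluwer, 2000.
\end{thebibliography}

\end{document}
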